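# Products of waves: a short proof of small-data global existence for biharmonic wave map equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Schmid's theorem on global solutions of biharmonic wave map type equations with small data in the critical Besov space, in all dimensions $d\ge3$. We solve the equation in the Banach algebra generated by solutions of the linear equation. The nonlinear estimate then reduces to the Leibniz rule and one bilinear $L^2$ estimate, which we prove by integration by parts. No modulation decomposition, $X^{s,b}$, $U^p$ or $V^p$ space, maximal function estimate or stationary phase is used. The method also gives scattering.

## 1. Introduction

Let $L=\partial_t^2+\Delta^2$. For $u:\mathbb R^{1+d}\to\mathbb R^n$ we consider the equations

$$
\begin{aligned}
Lu={}&Q_u(u_t,u_t)+Q_u(\Delta u,\Delta u)+2Q_u(\nabla u,\nabla\Delta u)\\
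&+2Q_u(\nabla\Delta u,\nabla u)+2Q_u(\nabla^2u,\nabla^2u)
\end{aligned}\tag{1.1}
$$

and

$$
Lu=L(\Pi(u))-d\Pi_u(Lu).\tag{1.2}
$$

Here $Q_x$ is a family of $\mathbb R^n$-valued bilinear forms, spatial indices are contracted, and $\Pi$ takes values in $\mathbb R^n$. Both $x\mapsto Q_x$ and $\Pi$ are real analytic at $0$. Write

$$
u[t]=(u(t),u_t(t)),\qquad \mathcal B=\dot B^{d/2}_{2,1}\times\dot B^{d/2-2}_{2,1}.
$$

**Theorem 1** (Schmid [S, Theorem 1.1]). *Let $d\ge3$. For each of (1.1) and (1.2) there are $\delta,C>0$ with the following properties.*

*(i) Every $f\in\mathcal B$ with $\|f\|_{\mathcal B}\le\delta$ gives a global solution $u$ with $u[0]=f$ and $u[\cdot]\in C(\mathbb R;\mathcal B)$. For two such data and their solutions,*
$$
\sup_t\|u[t]\|_{\mathcal B}\le C\|f\|_{\mathcal B},\qquad
\sup_t\|u[t]-\tilde u[t]\|_{\mathcal B}\le C\|f-\tilde f\|_{\mathcal B}.
$$

*(ii) If also $f\in\dot H^s\times\dot H^{s-2}$ for some $s>d/2$, then*
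$$
\sup_t\|u[t]\|_{\dot H^s\times\dot H^{s-2}}\le C_s\|f\|_{\dot H^s\times\dot H^{s-2}}.
$$

The number $\delta$ does not depend on $s$.

### Previous work

The only earlier proof of Theorem 1 that I know is Schmid's (I refer to the arXiv version of [S]). It follows Tataru's solution of the division problem for wave maps [T1, T2], in which one constructs a space $Z$ with
$$
Z\cdot Z\subset Z,\qquad Z\cdot LZ\subset LZ.\tag{1.3}
$$
Schmid builds $Z$ from an $X^{s,b}$ space and a space with $Lu\in L^1_tL^2_x$. His proof uses endpoint Strichartz estimates, bounds for modulation cutoffs and transference. It also uses the lateral Strichartz and maximal function estimates developed for Schrödinger maps in [IK, Be1].

There are newer solutions of the division problem for related equations. Candy and Herr [CH] treat wave maps with $U^2$ and bilinear restriction estimates. Bejenaru [Be2] treats Schrödinger maps with an augmented $V^2$ space and bilinear $L^p$ theory for $p<2$. Physical-space bilinear estimates are used for Schrödinger maps by Dodson [D], together with a choice of gauge, and for other dispersive equations by Tu and Zhou [TZ].

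### What is new

The contribution of this paper is the proof. We *define* $Z$ to consist of sums of products of frequency-localized solutions of the linear equation with admissible sources. The first inclusion in (1.3) then holds by definition.

The second inclusion follows from one observation: modulo admissible sources, $L$ acts only on the two factors of highest frequency in a product. Hence, for two products $p$ and $q$, either $pLq$ or $pLq-L(pq)$ is an admissible source (Proposition 5). Part (ii) needs no further nonlinear estimate.

Sections 2–5 contain the whole proof. They use only basic Littlewood–Paley theory and the contraction principle. Section 6 deduces the geometric corollary of [S], proves scattering, which [S] does not obtain, and shows that $d\ge3$ is necessary.

Several ingredients are known, although we prove them here.

- For free waves, Lemma 2 is Bourgain's estimate [Bo]. Our proof is a version of the bilinear virial argument of Planchon and Vega [PV]; see also [CKSTT, CGT].
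- Measuring a source in $L^1_{t,x}$ against translates of the solution follows Ifrim and Tataru [IT].
- Subtracting $L(pq)$ is a normal form correction in the sense of Shatah [Sh].
- The proof of (ii) combines truncation of the data, as in Bona–Smith [BS], with the familiar use of translation invariance to obtain regularity (see for example [CS]).

### Conventions

The letters $\lambda,\mu,\nu$ denote elements of $2^{\mathbb Z}$. Fourier transforms, convolutions and the translations $w^h(t,x)=w(t,x+h)$ act in space only. A function *has frequency $\lambda$* if its spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$. The $P_\lambda$ are the usual Littlewood–Paley projections to these annuli. For functions of $(t,x)$, $\|\cdot\|_p$ is the space-time norm. In Sections 2–4, constants depend only on $d$.

For $s\le d/2$, $\dot B^s_{2,1}$ is the Banach space of distributions $f=\sum P_\lambda f$ with finite norm $\sum\lambda^s\|P_\lambda f\|_{L^2}$. Let $\mathcal C$ be the Banach space of complex functions $u$ with $u[\cdot]\in C_b(\mathbb R;\mathcal B)$. Its elements are bounded and continuous.

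By Hölder's and Bernstein's inequalities,
$$
\|P_\nu(P_\mu f\,P_\lambda g)\|_{L^2}\lesssim\min(\lambda,\mu,\nu)^{d/2}\|P_\mu f\|_{L^2}\|P_\lambda g\|_{L^2}.
$$
The left side vanishes unless the two largest frequencies are comparable. Summing gives $\dot B^{d/2}_{2,1}\cdot\dot B^s_{2,1}\subset\dot B^s_{2,1}$ for $-d/2<s\le d/2$. Since $d\ge3$, it follows that
$$
\|uv\|_{\mathcal C}\lesssim\|u\|_{\mathcal C}\|v\|_{\mathcal C}.\tag{1.4}
$$

### A common form for the equations

By the Leibniz rule, the right side of (1.1) equals
$$
\tfrac12\sum_{k,l}(Q_u)_{kl}\big(L(u^ku^l)-u^kLu^l-u^lLu^k\big).
$$
The right side of (1.2) equals
$$
L\big(\Pi(u)-\Pi(0)-d\Pi_0u\big)-(d\Pi_u-d\Pi_0)Lu.
$$
So both equations have the form
$$
Lu=\sum_{j}a_j(u)\,L\big(b_j(u)\big),\tag{1.5}
$$
with finitely many $\mathbb R^n$-valued $a_j$ and scalar $b_j$, analytic at $0$, such that for each $j$
$$
b_j(0)=0,\qquad\text{and either }a_j(0)=0\text{ or }db_j(0)=0.\tag{1.6}
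$$
We prove Theorem 1 for every such equation.

Our solutions belong to the space
$$
H=\{u:\ u,\ u_t,\ \nabla u,\ \nabla^2u\in L^2_{\rm loc}(\mathbb R^{1+d})\}
$$
and solve (1.5) in distributions. Here $aLv$ is defined for $a,v\in H$ by
$$
\langle aLv,\varphi\rangle=\iint\big(\Delta v\,\Delta(a\varphi)-v_t\,(a\varphi)_t\big)\,dx\,dt.\tag{1.7}
$$
This is a continuous bilinear map $H\times H\to\mathcal D'$.

For continuous $u\in H$, the Gagliardo–Nirenberg inequality gives $\nabla u\in L^4_{\rm loc}$. Thus (1.1) also makes sense as written, after one integration by parts in the terms containing $\nabla\Delta u$. Mollifying $u$ shows that the two readings agree.

## 2. The bilinear estimate

Put $D=i\partial_t+\Delta$. A *wave of frequency $\lambda$* is a function $w\in C(\mathbb R;L^2)$ of frequency $\lambda$ such that $Dw\in L^1_{\rm loc}(\mathbb R;L^2)$ and
$$
[w]^2:=\|w\|_{L^\infty_tL^2_x}^2+\sup_{h\in\mathbb R^d}\|w^h\,Dw\|_1<\infty .
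$$
Clearly $[w^h]=[w]$, and $[K*w]\le\|K\|_{L^1}[w]$ by Fubini's theorem.

**Lemma 2.** *If $v,w$ are waves of frequencies $\mu\le\lambda$, then*
$$
\|vw\|_2\lesssim\mu^{(d-1)/2}\lambda^{-1/2}[v][w].
$$

*Proof.* Normalize $[v]=[w]=1$. The function $U(t,x,h)=v(t,x+h)\overline{w(t,x-h)}$ satisfies
$$
i\partial_tU+\nabla_x\cdot\nabla_hU=G:=(Dv)^h\,\overline{w^{-h}}-v^h\,\overline{(Dw)^{-h}}.
$$
Fix a unit vector $\omega$. Write $\partial_\omega=\omega\cdot\nabla_x$ and $(f,g)=\operatorname{Re}\int f\bar g\,dx$. The real bilinear forms $(if,\partial_\omega g)$ and $(\partial_{x_j}f,\partial_\omega g)$ are symmetric. Therefore
$$
\partial_t(iU,\partial_\omega U)+\operatorname{div}_h(\nabla_xU,\partial_\omega U)=2(G,\partial_\omega U).
$$
Integrate over $\{|t|<t_0,\ h\cdot\omega<0\}$ and let $t_0\to\infty$. This is legitimate because $U$ has compact spectrum in $(x,h)$ and is locally absolutely continuous in $t$ with values in $L^2_{x,h}$. We obtain
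$$
\int_{\omega^\perp}\|\partial_\omega U\|_{L^2_{t,x}}^2\,dh
\le2\sup_t\|U\|_{L^2_{x,h}}\|\partial_\omega U\|_{L^2_{x,h}}+2\|G\,\partial_\omega U\|_{L^1_{t,x,h}} .
$$
The first term on the right is $O(\lambda)$. In the variables $x+h$ and $x-h$, the second is at most a constant times
$$
\|\partial_\omega v\,Dv\|_1+\lambda\|v\,Dv\|_1+\mu\|w\,Dw\|_1+\|\partial_\omega w\,Dw\|_1 .
$$
This is also $O(\lambda)$, since $\partial_\omega$ acts on $v$ and $w$ as convolution with a kernel of $L^1$ norm $O(\lambda)$. After a change of variables we have
$$
\int_{\omega^\perp}\|\partial_\omega(v^h\bar w)\|_2^2\,dh\lesssim\lambda.\tag{2.1}
$$

*The case $\mu\le\lambda/8$.* For fixed $(t,x)$, the function $h\mapsto\partial_\omega(v^h\bar w)(t,x)$ on $\omega^\perp$ has spectrum in a ball of radius $2\mu$. Bernstein's inequality in $h$ and (2.1) give
$$
\|\partial_\omega(v\bar w)\|_2^2\lesssim\mu^{d-1}\lambda\qquad\text{for every }\omega.
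$$
The spectrum of $v\bar w$ lies in $\{|\xi|\ge\lambda/4\}$, so the claim follows.

*The case $\mu>\lambda/8$.* By Hölder's inequality it suffices to prove $\|w\|_4^4\lesssim\lambda^{d-2}$. Set
$$
\rho(t,r)=\int_{\omega^\perp}|w(t,r\omega+y)|^2\,dy .
$$
This is the $L^2(\omega^\perp\times\omega^\perp)$ norm of $(y,h)\mapsto(w^h\bar w)(t,r\omega+y)$. The derivative of a norm is at most the norm of the derivative, so (2.1) with $v=w$ gives $\|\partial_r\rho\|_{L^2_{t,r}}^2\lesssim\lambda$.

The Fourier transform of $\rho$ in $r$ is $\eta\mapsto\widehat{|w|^2}(t,\eta\omega)$, which vanishes for $|\eta|>4\lambda$. By Plancherel's theorem, polar coordinates and $d\ge3$,
$$
\|w\|_4^4\lesssim\lambda^{d-3}\int_{S^{d-1}}\int_{\mathbb R}\int_0^{4\lambda}\eta^2\,\big|\widehat{|w|^2}(t,\eta\omega)\big|^2\,d\eta\,dt\,d\omega\lesssim\lambda^{d-2}.\qquad\square
$$

## 3. Admissible sources

We measure sources by duality with Lemma 2. Put
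$$
\beta(\mu,\lambda)=\mu^{d/2-1}\min\{(\mu/\lambda)^{1/2},\ \lambda/\mu\}.
$$
Let $S_\lambda$ be the set of measurable $g\ge0$ such that $\|g\|_{L^\infty_tL^2_x}\le1$ and
$$
\|gv\|_2\le\beta(\mu,\lambda)[v]\qquad\text{for every }\mu\text{ and every wave }v\text{ of frequency }\mu.
$$
For $F\in L^1_{\rm loc}(\mathbb R;L^2)$ define
$$
\|F\|_{N_\lambda}=\sup_{g\in S_\lambda}\|gF\|_1,\qquad
\|F\|_N=\sum_\lambda\lambda^{d/2-2}\|P_\lambda F\|_{N_\lambda}.
$$
The admissible sources are those with $\|F\|_N<\infty$.

The quantity $\|F\|_{N_\lambda}$ is monotone in $|F|$, countably subadditive and translation invariant. In particular the $P_\nu$ are uniformly bounded on $N_\lambda$. For waves $v,w$ of any frequencies $\mu,\lambda$, we have

$$\|F\|_{N_\lambda}\le\|F\|_{L^1_tL^2_x},\tag{3.1}$$

$$\|vG\|_{N_\lambda}\le\beta(\mu,\lambda)[v]\,\|G\|_2,\tag{3.2}$$

$$\|F\|_{N_\nu}\le\max(\nu/\lambda,\lambda/\nu)\,\|F\|_{N_\lambda},\tag{3.3}$$

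$$\|wF\|_1\lesssim[w]\,\|F\|_{N_\lambda}.\tag{3.4}$$

The first two follow from the Cauchy–Schwarz inequality. The third follows from $\beta(\mu,\nu)\le\max(\nu/\lambda,\lambda/\nu)\beta(\mu,\lambda)$. For the fourth, Lemma 2 and $(d-1)/2\ge1$ give $\|vw\|_2\lesssim\beta(\mu,\lambda)[v][w]$ for either order of $\mu$ and $\lambda$. Hence $|w|\in C[w]\,S_\lambda$.

**Lemma 3.** *If $w\in C(\mathbb R;L^2)$ has frequency $\lambda$ and $F=Dw\in L^1_{\rm loc}(\mathbb R;L^2)$, then*
$$
[w]\lesssim\|w(0)\|_{L^2}+\|F\|_{N_\lambda}.
$$

*Proof.* Suppose first that $F$ has compact support in time, so that $[w]<\infty$. The identity $\frac d{dt}\|w\|_{L^2}^2=2\operatorname{Im}\int F\bar w\,dx$ and (3.4) give
$$
[w]^2\le\|w(0)\|_{L^2}^2+3\sup_h\|w^hF\|_1\le\|w(0)\|_{L^2}^2+C[w]\|F\|_{N_\lambda},
$$
which proves the claim. In general, replace $F$ by $1_{|t|<t_0}F$ and keep the initial value. This does not change $w$ for $|t|<t_0$, and we let $t_0\to\infty$. $\square$

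A *block of frequency $\lambda$* is the real part of a wave $w$ of frequency $\lambda$ with $[w]\le\lambda^{-d/2}$. By Bernstein's inequality, every block $z$ satisfies $\|z\|_\infty\lesssim1$.

**Lemma 4.** *Let $z$ be a block, and let $z_1,z_2,z_3$ be blocks of frequencies $\lambda_1\ge\lambda_2\ge\lambda_3$. Then*

$$\|zF\|_N\lesssim\|F\|_N,\tag{3.5}$$

$$\|z_1z_2z_3\|_N\lesssim\lambda_1^{-3}\lambda_3^{-1}.\tag{3.6}$$

*Proof of (3.5).* Let $z$ have frequency $\mu$. By subadditivity we may assume that $F$ has frequency $\lambda$ and $\|F\|_{N_\lambda}\le\lambda^{2-d/2}$. We must show that $\sum_\nu\nu^{d/2-2}\|P_\nu(zF)\|_{N_\nu}\lesssim1$.

If $\mu\le\lambda/8$, only $\nu\sim\lambda$ contribute. The claim follows from $\|z\|_\infty\lesssim1$ and (3.3).

If $\lambda/8<\mu<8\lambda$, only $\nu\lesssim\lambda$ contribute. By (3.1), Bernstein's inequality and (3.4),
$$
\nu^{d/2-2}\|P_\nu(zF)\|_{N_\nu}\lesssim\nu^{d-2}\|zF\|_1\lesssim(\nu/\lambda)^{d-2},
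$$
which is summable.

If $\mu\ge8\lambda$, only $\nu\sim\mu$ contribute. Since $F$ has frequency $\lambda$, we have $|F|\lesssim\kappa*|F|$ for an even probability density $\kappa\lesssim\lambda^d$. Let $g\in S_\nu$. Then $\tilde g=(\kappa*g^2)^{1/2}$ also lies in $S_\nu$, by Fubini's theorem and translation invariance. By the Cauchy–Schwarz inequality,
$$
\kappa*(g|z|)\le(\kappa*z^2)^{1/2}\,\tilde g\lesssim(\lambda/\mu)^{d/2}\,\tilde g .
$$
Hence $\|gzF\|_1\lesssim(\lambda/\mu)^{d/2}\|\tilde gF\|_1$. With (3.3) this gives
$$
\nu^{d/2-2}\|zF\|_{N_\nu}\lesssim\mu^{d/2-2}\,(\lambda/\mu)^{d/2}\,(\mu/\lambda)\,\lambda^{2-d/2}=\lambda/\mu\le1 .
$$

*Proof of (3.6).* Apply (3.2) to the factor $z_2$, and Lemma 2 to $z_1z_3$:
$$
\|z_1z_2z_3\|_{N_\nu}\lesssim\min\{(\lambda_2\nu)^{-1/2},\ \nu\lambda_2^{-2}\}\ \lambda_1^{-(d+1)/2}\lambda_3^{-1/2}.
$$
Multiply by $\nu^{d/2-2}$ and sum over those $\nu$ with $P_\nu(z_1z_2z_3)\ne0$. If $\lambda_2\le\lambda_1/16$, then $\nu\sim\lambda_1$, and we use the first entry of the minimum. Otherwise $\nu\lesssim\lambda_1\sim\lambda_2$, and we use the second. In both cases the sum is
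$$
\lesssim\lambda_1^{-3}(\lambda_2\lambda_3)^{-1/2}\le\lambda_1^{-3}\lambda_3^{-1}.\qquad\square
$$

## 4. The algebra generated by linear solutions

A *generator of frequency $\lambda$* is a real function $y\in C^1(\mathbb R;L^2)$ of frequency $\lambda$ such that $Ly\in L^1_{\rm loc}(\mathbb R;L^2)$ and
$$
\lambda^2\|y(0)\|_{L^2}+\|y_t(0)\|_{L^2}+\|Ly\|_{N_\lambda}\le\lambda^{2-d/2}.
$$
The function $\psi=\Delta y-iy_t$ solves $D\psi=Ly$, so $[\psi]\lesssim\lambda^{2-d/2}$ by Lemma 3. We have $y=\operatorname{Re}\Delta^{-1}\psi$ and $y_t=\operatorname{Re}(i\psi)$. At frequency $\lambda$, the operator $\partial_x^\alpha\Delta^{-1}$ is convolution with a kernel of $L^1$ norm $O(\lambda^{|\alpha|-2})$. Therefore
$$
\lambda^{-2}y_t\ \text{ and }\ \lambda^{-|\alpha|}\partial_x^\alpha y\quad(|\alpha|\le3)\quad\text{are bounded multiples of blocks.}\tag{4.1}
$$
In particular $\|y\|_{\mathcal C}\lesssim1$. Also $\|Ly\|_N\lesssim1$, by (3.3).

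A *monomial of degree $k$* is a product of $k$ generators. The monomial of degree $0$ is $1$. The next proposition is the main step.

**Proposition 5.** *Let $p,q$ be monomials with $\deg q\ge1$ and $\deg p+\deg q=k$. There is $\epsilon\in\{0,1\}$ such that*
$$
\|pLq-\epsilon L(pq)\|_N\le C^k .
$$

*Proof.* If $p=1$, take $\epsilon=1$. Otherwise $k\ge2$. List the factors of $p$ and $q$ together as $y_1,\dots,y_k$, with frequencies $\lambda_1\ge\dots\ge\lambda_k$. The Leibniz rule expands $pLq$ into $O(k^4)$ terms, which are of three kinds.

(a) *All derivatives fall on one factor $y_i$.* For each $i$ that occurs, these terms add up to $Ly_i\prod_{j\ne i}y_j$. By (3.5), this has $N$ norm at most $C^k$.

(b) *At least two factors are differentiated, and one of them has index at least $3$.* Count $\partial_t$ as two derivatives. There are four derivatives in total, and at least one falls on a factor of frequency at most $\lambda_3$. By (4.1), the term equals $c\,z_1\cdots z_k$, where $z_i$ is a block of frequency $\lambda_i$ and $|c|\le C^k\lambda_1^3\lambda_3$. By (3.6) and (3.5), it has $N$ norm at most $C^k$, for a larger $C$.

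(c) *Exactly the factors $y_1$ and $y_2$ are differentiated.* These terms occur only if both $y_1$ and $y_2$ come from $q$. In that case they add up to
$$
\Gamma=\big(L(y_1y_2)-y_1Ly_2-y_2Ly_1\big)\,y_3\cdots y_k .
$$

Set $\epsilon=1$ if both $y_1$ and $y_2$ come from $q$, and $\epsilon=0$ otherwise. We have shown that $\|pLq-\epsilon\Gamma\|_N\le C^k$. The same expansion of $L(pq)$, with the same ordering, gives $\|L(pq)-\Gamma\|_N\le C^k$. The two bounds prove the proposition. $\square$

To sum monomials we need two more bounds. For a monomial $m$ of degree $k\ge1$, a compact set $\Omega\subset\mathbb R^{1+d}$, and $\partial\in\{1,\partial_t,\nabla,\nabla^2\}$,
$$
\|m\|_{\mathcal C}\le C^k,\qquad\|\partial m\|_{L^2(\Omega)}\le C_\Omega\,C^k.\tag{4.2}
$$
The first follows from (1.4).

For the second, let $\lambda$ be the largest frequency of a factor of $m$. By (4.1), $|\partial m|$ is bounded by $O(k^2)$ terms of the form $C^k\max(1,\lambda^2)|z|$, with $z$ a block of frequency $\lambda$. This suffices if $\lambda\le1$. If $\lambda>1$, Lemma 2 gives
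$$
\|zv\|_2\lesssim\lambda^{-(d+1)/2}[v]\le\lambda^{-2}[v]
$$
for every wave $v$ of frequency $1$. Take a nonzero free Schrödinger wave of frequency $1$. It is continuous, so finitely many of its space-time translates have no common zero on $\Omega$. Hence $\|z\|_{L^2(\Omega)}\le C_\Omega\lambda^{-2}$, which proves (4.2).

Now fix $A\ge1$ larger than the constants $C$ in Proposition 5 and (4.2).

**Definition.** The space $Z$ consists of the sums $u=\sum_jc_jm_j$, with $c_j\in\mathbb C$ and monomials $m_j$ of positive degree, such that
$$
\sum_j|c_j|A^{\deg m_j}<\infty .
$$
The norm $\|u\|_Z$ is the infimum of this quantity over all such representations.

By (4.2), the sums converge in $\mathcal C$ and in $H$, and $Z$ embeds continuously in both. As a quotient of an $\ell^1$ space, $Z$ is complete. By definition, translations are isometries of $Z$ and
$$
\|uv\|_Z\le\|u\|_Z\|v\|_Z .
$$
We extend the norm to $\mathbb C\oplus Z$ by $\|c+u\|_Z=|c|+\|u\|_Z$.

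**Proposition 6.**

*(a) If $f\in\mathcal B$ and $\|F\|_N<\infty$, the problem $Lu=F$, $u[0]=f$ has a unique solution in $\mathcal C$. It satisfies $\|u\|_Z\lesssim\|f\|_{\mathcal B}+\|F\|_N$.*

*(b) If $a\in\mathbb C\oplus Z$ and $v\in Z$, the problem $Lw=aLv$, $w[0]=0$ has a unique solution $w=T(a,v)$ in $\mathcal C$. It satisfies $\|T(a,v)\|_Z\lesssim\|a\|_Z\|v\|_Z$.*

*Proof.* Uniqueness holds because $P_\lambda$ turns $Lu=0$ into a linear ODE in $L^2$.

(a) Solve the problem with data $P_\lambda f$ and source $P_\lambda F$ by Duhamel's formula. The real and imaginary parts of the solution are multiples of generators, with coefficients
$$
\lesssim\|P_\lambda f\|_{\mathcal B}+\lambda^{d/2-2}\|P_\lambda F\|_{N_\lambda}.
$$
Sum over $\lambda$.

(b) First let $a=p$ and $v=q$ be monomials of total degree $k$, and take $\epsilon$ from Proposition 5. Use (a) to solve
$$
Lr=pLq-\epsilon L(pq),\qquad r[0]=-\epsilon\,(pq)[0].
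$$
Proposition 5 and (4.2) give $\|r\|_Z\lesssim A^k$. Then $w=\epsilon\,pq+r$ is the solution, and $\|w\|_Z\lesssim A^k$.

In general, expand $a$ and $v$ in monomials and sum these solutions. The series converges in $Z$ with the stated bound. Its sum solves $Lw=aLv$ by the continuity of (1.7). $\square$

## 5. Proof of Theorem 1

### Part (i)

We allow complex data. Let $Ef\in Z^n$ be the solution of $Lu=0$ with $u[0]=f$. For small $u\in Z^n$, equation (1.5) with data $f$ is equivalent to
$$
u=Ef+\mathcal N(u),\qquad\mathcal N(u)=\sum_jT\big(a_j(u),b_j(u)\big).
$$
Since $Z$ is a Banach algebra, the Taylor series of $a_j$ and $b_j$ converge on a ball of $Z^n$. Since $T$ is bounded and bilinear, $\mathcal N$ is holomorphic on that ball. By (1.6), $\mathcal N(0)=0$ and $\mathcal N'(0)=0$.

Choose $R>0$ such that $\|\mathcal N'(u)\|\le\frac12$ for $\|u\|_Z\le R$. Then choose $\delta_0>0$ such that $\|Ef\|_Z\le R/2$ for $\|f\|_{\mathcal B}<\delta_0$. For these $f$, the contraction principle gives a unique solution $\Phi(f)$ with $\|\Phi(f)\|_Z\le R$. Moreover
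$$
\Phi(0)=0,\qquad\|\Phi(f)-\Phi(\tilde f)\|_Z\lesssim\|f-\tilde f\|_{\mathcal B}.\tag{5.1}
$$
For real $f$ the Picard iterates are real, so $\Phi(f)$ is real. Since $Z$ embeds in $\mathcal C$, this proves (i) for any $\delta<\delta_0$. We take $\delta=e^{-5}\delta_0$.

### Part (ii)

The map $\Phi$ is holomorphic, being the uniform limit of the Picard iterates. By uniqueness it commutes with spatial translations. We use only these two facts and (5.1).

Let $\|f\|_{\mathcal B}\le\delta$ and put $f_\mu=\sum_{\lambda\le\mu}P_\lambda f$. For $\zeta\in\mathbb C^d$, let $\tau_\zeta$ be the Fourier multiplier $e^{i\zeta\cdot\xi}$. On the tube $|\operatorname{Im}\zeta|<2/\mu$ we have $\|\tau_\zeta f_\mu\|_{\mathcal B}\le e^4\delta<\delta_0$, and the same holds for $f_{\mu/2}$. So, for fixed $t$,
$$
W_\mu(\zeta)=\Phi(\tau_\zeta f_\mu)[t]-\Phi(\tau_\zeta f_{\mu/2})[t]
$$
is a holomorphic $\mathcal B$-valued function on this tube. By (5.1), $\|W_\mu(\zeta)\|_{\mathcal B}\lesssim\|P_\mu f\|_{\mathcal B}$.

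The identity
$$
P_\lambda W_\mu(\zeta)=\tau_\zeta P_\lambda W_\mu(0)
$$
holds for real $\zeta$, and hence on the whole tube. Use it at the $2d$ points $\zeta=\pm i\mathbf e_j/\mu$, where $\mathbf e_j$ are the coordinate vectors. On the support of the symbol of $P_\lambda$ we have $\max_j|\xi_j|\ge c\lambda$, with $c=1/(2\sqrt d)$. Plancherel's theorem therefore gives
$$
\|P_\lambda W_\mu(0)\|_{\mathcal B}\lesssim e^{-c\lambda/\mu}\|P_\mu f\|_{\mathcal B}.
$$

By (5.1), the telescoping series $\sum_\mu W_\mu(0)$ converges to $u[t]=\Phi(f)[t]$. With $\sigma=s-d/2>0$ we obtain
$$
\lambda^\sigma\sup_t\|P_\lambda u[t]\|_{\mathcal B}\lesssim\sum_\mu(\lambda/\mu)^\sigma e^{-c\lambda/\mu}\ \mu^\sigma\|P_\mu f\|_{\mathcal B}.
$$
The sequence $(2^{j\sigma}e^{-c2^j})_{j\in\mathbb Z}$ is summable, and
$$
\sum_\mu\mu^{2\sigma}\|P_\mu f\|_{\mathcal B}^2\sim_s\|f\|^2_{\dot H^s\times\dot H^{s-2}}.
$$
Young's inequality on $\ell^2(\mathbb Z)$ proves (ii). This completes the proof of Theorem 1. $\blacksquare$

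## 6. Complements

### Biharmonic wave maps

**Corollary 7** (cf. [S, Corollary 1.2]). *Let $d\ge3$. Let $M\subset\mathbb R^n$ be a submanifold whose nearest point projection $\Pi$ is analytic near $p\in M$. Let $(u_0,u_1):\mathbb R^d\to TM$ be smooth and equal to $(p,0)$ outside a compact set. If $\|(u_0-p,u_1)\|_{\mathcal B}$ is small enough, there is a smooth $u:\mathbb R^{1+d}\to M$ with these data and $Lu\perp T_uM$.*

The smallness condition depends only on $d$, $n$, and a radius and a bound for the Taylor series of $\Pi$ at $p$.

*Proof.* Translate so that $p=0$, and let $u$ be the solution of (1.2). By Theorem 1, all spatial derivatives of $u$ and $u_t$ are bounded and continuous. The terms containing $u_{tt}$ cancel on the right of (1.2). So the equation expresses $u_{tt}$ as a smooth function of $u_t,u,\nabla u,\dots,\nabla^4u$, and $u$ is smooth by induction.

Put $w=u-\Pi(u)\in Z^n$, so that $w[0]=0$. Let $\Theta=d\Pi_{\Pi(u)}$, which is the orthogonal projection onto $T_{\Pi(u)}M$. The vector $w$ is normal to this space, while $Lw=-d\Pi_u(Lu)$ lies in it. With $a=\Theta-d\Pi_0$ we get
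$$
Lw=\Theta Lw-L(\Theta w)=aLw-L(aw).
$$
Since $\|a\|_Z\lesssim\|u\|_Z$, Proposition 6(b) gives $\|w\|_Z\lesssim\|u\|_Z\|w\|_Z$. For small data this forces $w=0$. Thus $u$ takes values in $M$, and $d\Pi_u(Lu)=0$. $\square$

### Scattering

**Proposition 8.** *For every $u\in Z$ there are $f_\pm\in\mathcal B$ such that $\|(u-Ef_\pm)[t]\|_{\mathcal B}\to0$ as $t\to\pm\infty$. In particular the solutions in Theorem 1 scatter.*

*Proof.* The free evolution is a bounded group on $\mathcal B$, so the functions with this property form a closed subspace of $\mathcal C$. It therefore suffices to treat monomials.

Let $y$ be a generator of frequency $\lambda$, and let $\psi=\Delta y-iy_t$. Suppose that $e^{-it\Delta}\psi(t)$ has no $L^2$ limit at $+\infty$, or none at $-\infty$. By Duhamel's formula there are $\eta>0$, infinitely many disjoint intervals $I_j$, and unit vectors $\phi_j\in L^2$ of frequency $\lambda$ with
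$$
\|1_{I_j}\,(e^{it\Delta}\phi_j)\,Ly\|_1\ge\eta .
$$
By Lemma 2, $J^{-1/2}\sum_{j\le J}1_{I_j}|e^{it\Delta}\phi_j|\in CS_\lambda$. Hence $\eta J^{1/2}\lesssim\|Ly\|_{N_\lambda}$ for every $J$, which is impossible. So $y$ scatters.

A free Schrödinger wave with $L^2$ data of compact spectrum tends to zero uniformly, by the dispersive estimate and density. With Bernstein's inequality, it follows that $y(t),y_t(t)\to0$ in $L^\infty_x$.

Now let $m$ be a monomial of degree at least $2$. Then $m(t)$ and $m_t(t)$ have spectrum in a fixed ball, are bounded in $L^1_x$, and tend to zero in $L^2_x$. Their dyadic pieces thus have $L^2$ norms $O(\nu^{d/2})$. Since $\sum_{\nu\le1}\nu^{d-2}<\infty$, dominated convergence gives $m[t]\to0$ in $\mathcal B$. $\square$

### The restriction on the dimension

Theorem 1(i) is false for $d\le2$. Take $\Pi(x^1,x^2)=(0,(x^1)^2)$ in (1.2), with data $u^1[0]=(\phi,0)$ and $u^2[0]=(\phi^2,0)$, where $\phi\ne0$ is a small real Schwartz function. Linear uniqueness forces $u^1=\cos(t\Delta)\phi$ and $u^2=(u^1)^2$. Then
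$$
\int\partial_tu^2\,dx=\frac d{dt}\|\cos(t\Delta)\phi\|_{L^2}^2
$$
is nonzero for some $t$. A Schwartz function $g$ with nonzero integral has $\|P_\nu g\|_{L^2}\sim\nu^{d/2}$ as $\nu\to0$. So it does not belong to $\dot B^{d/2-2}_{2,1}$ when $d\le2$.
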